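\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A short proof of the bound on distinct intersections in an
intersecting family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl, Kiselev and Kupavskii showed that for $k\ge2$ and $n\ge 50k^2$ no
intersecting family of $k$-subsets of $\{1,\ldots,n\}$ has more distinct
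pairwise intersections than the family of all $k$-sets containing at least
two of the points $1,2,3$. We give a short self-contained proof, valid in the
same range, by counting the intersections that lie in a random matching.
\end{abstract}

\section{Introduction}
\label{sec:1}

Throughout, $X=\{1,\ldots,n\}$, $n>2k\ge4$, and $\binom Xk$ stands for the
family of $k$-element subsets of $X$. A family is \emph{intersecting} if no
two of its members are disjoint, and it is a \emph{matching} if every two of
them are. For $\cF\subset\binom Xk$ put
$$
\cI(\cF):=\{F\cap G\colon F,G\in\cF,\ F\ne G\}.
$$

By the Erd\H os--Ko--Rado Theorem \cite{EKR}, the size of an intersecting
family is maximized by taking all $k$-sets through one point. For the number
of intersections the answer is different. Given a $3$-set $Z\subset X$, write
$$
\cA_Z:=\Bigl\{A\in\binom Xk\colon |A\cap Z|\ge2\Bigr\},
\qquad \cA:=\cA_{\{1,2,3\}}.
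$$
Our purpose is to give a simple proof of the following result.

\begin{theorem}[Frankl, Kiselev and Kupavskii \cite{FKK}]
\label{th:main}
If $k\ge2$ and $n\ge50k^2$, then every intersecting family
$\cF\subset\binom Xk$ satisfies
\begin{equation}
\label{eq:main}
|\cI(\cF)|\le|\cI(\cA)|.
\end{equation}
\end{theorem}

The proof in \cite{FKK} passes to a saturated family, counts its minimal
transversals by a weighted branching process, and decomposes the family
according to the sizes of these transversals. Frankl and Wang \cite{FW}
developed this method further and obtained analogues for cross-intersecting
and $t$-intersecting families. Bhanja and Goswami \cite{BG} also follow it,
and state a threshold of order $k^{3/2+o(1)}$.

We sort the intersections by their size and ask how many of them can be
pairwise disjoint. There are two close precedents for this. Talbot \cite{Ta}
determined the maximum number of intersections of each given size, together
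with a stability statement, for $n$ exponentially large in $k$. Frankl and
Wang \cite[Proposition 2.1]{FW} bounded the number of $(k-1)$-element
intersections of a cross-intersecting pair by showing that no five of them are
pairwise disjoint. Our main point is that, unless $\cF$ lies in some $\cA_Z$,
a random matching contains on average at most $2.2$ intersections of size
$k-1$, while for $\cA$ the average is almost $3$. The argument works directly
with $\cF$. It needs no saturation, minimal transversals or branching process,
and it relies on no outside result.

About $\cA$ we only need a crude estimate.

\begin{proposition}
\label{prop:A}
\begin{equation}
\label{eq:A}
|\cI(\cA)|\ge3\binom{n-3}{k-2}\ge3\Bigl(1-\frac{3(k-2)}n\Bigr)\binom n{k-2}.
\end{equation}
\end{proposition}

\begin{proof}
If $\{x,y,z\}=\{1,2,3\}$ and $D$ is a $(k-2)$-subset of $\{4,\ldots,n\}$, then
the members $D\cup\{x,y\}$ and $D\cup\{x,z\}$ of $\cA$ intersect in
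$D\cup\{x\}$. This gives the first inequality. The second holds because each
of the points $1,2,3$ lies in a proportion $(k-2)/n$ of all $(k-2)$-sets.
\end{proof}

Section \ref{sec:2} contains two upper bounds, one for the small intersections
and one for those of size $k-1$. Adding them up in Section \ref{sec:3} gives
the theorem. Section \ref{sec:4} comments on smaller values of $n$.

\section{Preliminaries and the main lemma}
\label{sec:2}

Fix an intersecting family $\cF\subset\binom Xk$. For $1\le d\le k-1$ let
$\cI_d$ consist of the members of $\cI(\cF)$ of size $k-d$. These families
partition $\cI(\cF)$.

By a \emph{random matching of $j$-sets} we mean a uniformly chosen family of
$\lfloor n/j\rfloor$ pairwise disjoint $j$-subsets of $X$. Averaging over such
matchings is a standard device, see for example \cite{FK}.

\begin{observation}
\label{obs:avg}
Let $1\le j\le n$, let $\cG\subset\binom Xj$, and let $\cM$ be a random
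matching of $j$-sets. Then
\begin{equation}
\label{eq:avg}
|\cG|\le\binom n{j-1}\,\E|\cG\cap\cM|.
\end{equation}
\end{observation}

Indeed, $\lfloor n/j\rfloor\ge(n-j+1)/j$, so each $j$-set belongs to $\cM$
with probability $\lfloor n/j\rfloor/\binom nj\ge1/\binom n{j-1}$.

The next lemma takes care of the small intersections. The random subset in its
proof is borrowed from the theory of set-pair systems, cf.\ \cite{Tu87}. For
singleton intersections, that is, for $d=k-1$, sharper bounds are due to
Lov\'asz \cite{L} and Tuza \cite{Tu85}.

\begin{lemma}
\label{lem:small}
For $1\le d\le k-1$ we have
\begin{equation}
\label{eq:small}
|\cI_d|\le(2d+1)4^d\binom n{k-d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I_1,\ldots,I_s\in\cI_d$ be pairwise disjoint. By \eqref{eq:avg} it is
enough to show that $s\le(2d+1)4^d$. For each $i$ choose disjoint $d$-sets
$A_i,B_i$ with $I_i\cup A_i\in\cF$ and $I_i\cup B_i\in\cF$. A uniformly random
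set $R\subset X$ contains $A_i$ and misses $B_i$ with probability $4^{-d}$.
Fix an $R$ for which this happens for $t\ge s/4^d$ indices $i$.

For distinct $i,j$ among these indices, $I_i\cup A_i$ meets $I_j\cup B_j$,
although $I_i\cap I_j=A_i\cap B_j=\emptyset$. So $A_i$ meets $I_j$, or $B_j$
meets $I_i$. Since a $d$-set meets at most $d$ members of a matching, each
alternative holds for at most $dt$ ordered pairs $(i,j)$. Therefore
$t(t-1)\le2dt$, and $t\le2d+1$.
\end{proof}

We turn to the main lemma.

\begin{lemma}
\label{lem:main}
If $n\ge50k^2$ and $\cF$ is contained in none of the families $\cA_Z$, then
\begin{equation}
\label{eq:top}
|\cI_1|\le2.2\binom n{k-2}.
\end{equation}
\end{lemma}

\begin{proof}
For each $I\in\cI_1$ fix a $2$-set $P(I)\subset X\setminus I$ such that
$I\cup\{a\}\in\cF$ for both $a\in P(I)$. As $\cF$ is intersecting,
\begin{equation}
\label{eq:key}
\text{every $F\in\cF$ disjoint from $I$ contains $P(I)$.}
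\end{equation}

\begin{claim}
\label{cl:three}
If $I,J,K\in\cI_1$ are pairwise disjoint, then $K$ meets $P(I)\cup P(J)$.
\end{claim}

\begin{proof}
If $K$ misses $P(I)=\{a,b\}$, then by \eqref{eq:key} both $I\cup\{a\}$ and
$I\cup\{b\}$ contain $P(K)$, so $P(K)\subset I$. In the same way, if $K$
misses $P(J)$, then $P(K)\subset J$. These inclusions cannot both hold.
\end{proof}

Call a point $x$ \emph{light} if some set $T_x\subset X\setminus\{x\}$ of size
at most $2k$ meets every member of $\cI_1$ containing $x$, and fix such a set
for each light $x$. Call the other points \emph{heavy}.

\begin{claim}
\label{cl:heavy}
There are at most two heavy points.
\end{claim}

\begin{proof}
Suppose that $Z$ is a set of three heavy points. Since $\cF\not\subset\cA_Z$,
some $F\in\cF$ misses two of them, say $x$ and $y$. As $x$ is heavy, some
$I\in\cI_1$ misses $F\cup\{y\}$. As $y$ is heavy, some $J\in\cI_1$ misses
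$F\cup I$. Choose distinct points $a\in P(I)$ and $b\in P(J)$. By
\eqref{eq:key} both lie in $F$, so $I\cup\{a\}$ and $J\cup\{b\}$ are disjoint
members of $\cF$, which is impossible.
\end{proof}

Let $\cM$ be a random matching of $(k-1)$-sets and put $\cN:=\cI_1\cap\cM$.
Let $Y$ count the triples $(I,x,y)$ such that $I\in\cN$, the point $x\in P(I)$
is light, $y\in T_x$, and $x,y$ lie in a common member of $\cM$. Then
\begin{equation}
\label{eq:pointwise}
|\cN|\le2+Y.
\end{equation}
To see this, we may assume $|\cN|\ge3$. By Claim \ref{cl:heavy}, all but at
most two sets $K\in\cN$ consist of light points. By Claim \ref{cl:three}, each
such $K$ contains a point $x\in P(I)$ for some $I\in\cN$, and hence also a
point $y\in T_x$. Different sets $K$ are disjoint, so they give different
triples.

To estimate $\E Y$, fix $I\in\cI_1$ and condition on $I\in\cM$. There are at
most $2\cdot2k$ choices of a light $x\in P(I)$ and a point $y\in T_x$. At most
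$k-2$ other points share a member of $\cM$ with $x$, and they lie among the
$n-k$ points outside $I\cup\{x\}$. By symmetry, $y$ is one of them with
probability at most $\frac{k-2}{n-k}\le\frac kn$. Thus
$$
\E Y\le\frac{4k^2}n\sum_{I\in\cI_1}\Pr(I\in\cM)\le0.08\,\E|\cN|.
$$
Taking expectations in \eqref{eq:pointwise} gives $\E|\cN|\le2/0.92<2.2$, and
\eqref{eq:avg} yields \eqref{eq:top}.
\end{proof}

\section{The proof of Theorem \ref{th:main}}
\label{sec:3}

If $\cF\subset\cA_Z$ for some $Z$, then $\cI(\cF)\subset\cI(\cA_Z)$ and
\eqref{eq:main} holds. Otherwise Lemma~\ref{lem:main} applies.

From $(k-4)^2\ge0$ we get $n\ge50k^2\ge400(k-2)$. Hence
$$
\binom n{i-1}\Big/\binom ni=\frac i{n-i+1}<\frac1{399}
\qquad\text{for }1\le i\le k-2.
$$
Also $(2d+1)4^d<9^d$ for $d\ge2$. Using \eqref{eq:top} for $d=1$ and
\eqref{eq:small} for $d\ge2$, we obtain
$$
|\cI(\cF)|\Big/\binom n{k-2}
\le2.2+\sum_{d\ge2}\frac{9^d}{399^{d-1}}=2.2+\frac{81}{390}<2.5,
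$$
whereas \eqref{eq:A} gives
$$
|\cI(\cA)|\Big/\binom n{k-2}\ge3\Bigl(1-\frac3{400}\Bigr)>2.9.
$$
This proves \eqref{eq:main}. \qed

\section{Concluding remarks}
\label{sec:4}

A quadratic lower bound on $n$ was needed only for Lemma \ref{lem:main}.
Without that lemma one still gets an asymptotic result. The proof of
Claim~\ref{cl:three} uses nothing but \eqref{eq:key}, and it shows that
$|P(I)\cap K|+|P(K)\cap I|\ge2$ for all disjoint $I,K\in\cI_1$. Summing over
the pairs in a matching of size $s$ gives $2\binom s2\le2s$, so $s\le3$. By
\eqref{eq:avg}, every intersecting family therefore has
$|\cI_1|\le3\binom n{k-2}$. Together with \eqref{eq:small} and \eqref{eq:A}
this yields
$$
|\cI(\cF)|\le\bigl(1+O(k/n)\bigr)|\cI(\cA)|\qquad\text{for }n\ge20k,
$$
with an absolute implied constant.

\medskip

For $n\ge50k^2$, Section \ref{sec:3} shows that
$|\cI(\cF)|<\frac78|\cI(\cA)|$ unless $\cF$ lies in some $\cA_Z$. Such a gap
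does not persist below the quadratic range. Let $E=\{4,\ldots,k+2\}$, and let
$\cF$ consist of $E\cup\{1\}$ and the members of $\cA$ that meet it. This
family is intersecting and lies in no $\cA_Z$. It retains every intersection
$D\cup\{x\}$ from the proof of Proposition~\ref{prop:A} for which $D$ meets
$E$. If $n/k\to\infty$ and $n/k^2\to0$, then almost every $D$ does, and so
$|\cI(\cF)|\ge(1-o(1))|\cI(\cA)|$. An exact result in that range thus calls
for a finer comparison with $\cA$.

\end{document}
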